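\documentclass[preprint,prb]{revtex4}
\usepackage{amsmath,amssymb}
\newcommand{\Tr}{\operatorname{Tr}}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newenvironment{proof}{\noindent{\it Proof.} }{\hfill$\square$\medskip}
\begin{document}

\title{Photo-induced bond breaking and volume changes in selenium.
Exact solution of a tight-binding model.}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The energy of photo-excited selenium is minimized exactly over all atomic
positions in three dimensions, within a $pp\sigma$ tight-binding model with
soft pair repulsion. The system may be arbitrarily large, the carrier density
may be finite, and no lattice or bonding topology is assumed. In every
minimizing configuration each excited electron has turned one covalent bond
into a long three-electron bond, and each hole has added one more such bond.
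The volume occupied by the atoms follows in closed form. Electrons increase
it, holes decrease it, and the two contributions are exactly additive. The
HOMO and the LUMO are degenerate in every relaxed excited state. Away from the
minimum, the error in the number of bonds is bounded by a size-independent
constant times the excess energy.

PACS number: 73.61.Jc \hfill \break
Keywords: Chalcogenides; Photoinduced phenomena; Exactly solvable models
\end{abstract}

\maketitle

\section{Introduction}

Band-gap light changes both the bonding and the volume of amorphous selenium
(a-Se). Heged\"us, Kohary, Kugler and Shimakawa \cite{H04} studied this by
tight-binding molecular dynamics. One excitation broke a bond in a Se$_8$ ring
and in an 18-atom chain, and five excitations expanded networks of 162 atoms.
In the networks the highest occupied and lowest unoccupied molecular orbitals
(HOMO and LUMO) crossed, so electrons and holes had to be simulated separately.
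Later simulations attributed expansion to bond breaking by electrons, and
shrinkage to interchain bonds made by holes, again treating the carriers as
independent \cite{H05,Lukacs}. This picture is due to those authors. Related
evidence comes from x-ray absorption \cite{Kolobov}, from cluster calculations
\cite{Tanaka} and, recently, from machine-learning dynamics of 4000 atoms
\cite{Jia}. These calculations are numerical and concern particular samples.

On the analytical side, $pp\sigma$ models explain the $8-N$ rule as a Peierls
distortion of a parent structure \cite{Gaspard} and have been used for
chalcogenide glasses \cite{ZL}. Rigorous results on dimerization are known for
half-filled rings \cite{KL,LN}. The closest in method is Rokhsar's theorem
\cite{Rokhsar}, in which isolated dimers saturate a trace bound for a
half-filled model with quadratic bond energy on a given graph.

Our aim is to derive the photo-induced changes for any system size, with
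electrons and holes present together and all atoms free to move. The main
result, Theorem~\ref{th:main}, gives the minimum energy and all minimizing
configurations of a $pp\sigma$ model. The numbers of broken and new bonds, the
volume change and the level crossing follow from it. The model is simpler than
the Hamiltonians of the simulations; its limitations are listed in the Summary.

\section{Calculation method}

\subsection{Model}

There are $N$ atoms at distinct positions, each with three $p$ orbitals and, in
the dark, four $p$ electrons. The $3\times3$ blocks of the Hamiltonian are
\[
H_{ii}=0,\qquad H_{ij}=t(r_{ij})\,{\bf e}_{ij}{\bf e}_{ij}^{T},
\]
where ${\bf e}_{ij}$ is the unit vector joining the atoms. The hopping $t(r)$
is continuous, diverges as $r\to0$, decreases strictly up to a cutoff $r_c$,
and vanishes for $r\ge r_c$. It is otherwise arbitrary. As in the scaling
scheme of Goodwin et al.\ \cite{GSP}, the pair repulsion is a power of the
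hopping, $At(r)^p$, with $A>0$ and $p>1$. Periodic boundary conditions are
allowed if each atom is within $r_c$ of at most one image of any other atom and
of no image of itself.

A pair closer than $r_c$ is called a bond. For a bond $k=(i,j)$ let $t_k$ be
its hopping, and let $\alpha_k$ and $\beta_k$ be the orbitals along
${\bf e}_{ij}$ on its two atoms. With $u_k^\pm=(\alpha_k\pm\beta_k)/\sqrt2$,
\begin{equation}
H=\sum_k t_k(\alpha_k\beta_k^T+\beta_k\alpha_k^T)
 =\sum_k t_k\,(u_k^+u_k^{+T}-u_k^-u_k^{-T}). \label{H}
\end{equation}
In sums over the bonds at one atom, $\alpha_k$ denotes the orbital on that atom.

Since $\Tr H=0$, it is convenient to count empty states. For $n_e$ excited
electrons and $n_h$ holes put
\[
a=N-n_e,\qquad b=N+n_h .
\]
We call $X=X_\uparrow+X_\downarrow$ admissible if $X_\uparrow$ and
$X_\downarrow$ are real symmetric matrices with spectra in $[0,1]$ and with
traces $a$ and $b$. The energy of a configuration is
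\begin{equation}
E=\min_X\Big[-\Tr XH+\frac U2\sum_i(\Tr X_{ii}-2)^2\Big]+A\sum_kt_k^p ,
\label{E}
\end{equation}
with the minimum over admissible $X$. The term with $U\ge0$ is an on-site
charging energy of the kind used in self-consistent tight binding for selenium
\cite{Lomba}.

Let $\lambda_1\ge\lambda_2\ge\dots$ be the eigenvalues of $H$ and
$S_l=\lambda_1+\dots+\lambda_l$. For $U=0$, Ky Fan's principle \cite{Bhatia}
shows that the minimum in (\ref{E}) is $-S_a-S_b$. The top $a$ levels are then
empty and the next $b-a$ are singly occupied. For $n_e=n_h=1$ this is the
HOMO--LUMO excitation, and further carriers enter one per level.
Equation~(\ref{E}) remains well defined when levels cross.

An isolated bond with $y\in[0,2]$ empty states in its antibonding orbital
$u_k^+$, and none in $u_k^-$, has energy $At^p-yt$. Define
\[
q=\frac p{p-1},\quad t_h=(pA)^{-1/(p-1)},\quad t_1=2^{q-1}t_h,\quad
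\varepsilon=\frac{t_h}q,\quad D=2^q\varepsilon .
\]
Writing $t=t_hz^{q-1}$ we have
\begin{equation}
At^p-yt=\varepsilon\,[G(y,z)-y^q],\qquad
G(y,z)=y^q-qz^{q-1}y+(q-1)z^q. \label{G}
\end{equation}
By strict convexity of $y^q$, $G\ge0$, with equality only at $y=z$. For $y=2$
the optimum is a {\it covalent bond}, of energy $-D$ and length $r_1$, where
$t(r_1)=t_1$. For $y=1$ it is a {\it half bond}, of energy $-\varepsilon$ and
length $r_h$, where $t(r_h)=t_h$. This is Pauling's three-electron bond
\cite{Pauling}, which is known between Se atoms in molecules \cite{Zhang}.
Note that $r_1<r_h<r_c$.

\subsection{Two inequalities}

The first inequality expresses the Pauli principle.

\begin{lemma}\label{l:pauli}
If $X$ is admissible and $f$ is convex with $f(0)=0$, then
\[
\Tr f(X)\le af(2)+(b-a)f(1).
\]
For strictly convex $f$, equality requires the nonzero eigenvalues of $X$ to be
$2$ ($a$ times) and $1$ ($b-a$ times).
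\end{lemma}

\begin{proof}
By Ky Fan's principle the $l$ largest eigenvalues of $X$ sum to at most
$\min(l,a)+\min(l,b)$, with equality for $l=3N$. The spectrum is therefore
majorized by $(2,\dots,2,1,\dots,1,0,\dots,0)$, and Karamata's inequality
applies.
\end{proof}

The second limits how much bonding a given set of empty states can provide, in
any geometry. We write $x_+=\max(x,0)$ and put
\[
y_k=\big(2\langle\alpha_k,X\beta_k\rangle\big)_+ .
\]
For admissible $X$ we have $\|X-1\|\le1$, so $0\le y_k\le2$.

\begin{lemma}\label{l:cubic}
Let $X$ be positive semidefinite, and let
\begin{equation}
f(y)=\int_{[0,\infty)}(y-\tau)_+^3\,d\nu(\tau) \label{cone}
\end{equation}
with a positive, locally finite measure $\nu$. Then
$\sum_kf(y_k)\le\Tr f(X)$.
\end{lemma}

\begin{proof}
Write $X=B+O$, where $B$ consists of the diagonal blocks $X_{ii}$. Since
$\Tr OB^2=0$, expansion of the square gives
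\[
\Tr X(X-2B)^2=\Tr X^3-4\Tr BO^2 .
\]
For each pair $i<j$ take a singular value decomposition
$X_{ij}=\sum_\mu\sigma_\mu v_\mu w_\mu^T$, with $v_\mu$ on atom $i$ and $w_\mu$
on atom $j$. This pair contributes
\[
\sum_\mu\sigma_\mu^2\big(\langle v_\mu,Xv_\mu\rangle+\langle w_\mu,Xw_\mu\rangle\big)
=\sum_\mu\sigma_\mu^2\big(2\sigma_\mu+\langle v_\mu-w_\mu,X(v_\mu-w_\mu)\rangle\big)
\]
to $\Tr BO^2$. We obtain the identity
\begin{equation}
\Tr X^3=\sum_{i<j,\mu}(2\sigma_\mu)^3+\Tr X(X-2B)^2
+4\sum_{i<j,\mu}\sigma_\mu^2\langle v_\mu-w_\mu,X(v_\mu-w_\mu)\rangle .
\label{id}
\end{equation}
The last two terms are nonnegative, so
$\sum_{i<j}(2\|X_{ij}\|)^3\le\Tr X^3$.

Now let $\tau\ge0$ and $Z=(X-\tau)_+$. The spectrum of $X-Z$ lies in
$[0,\tau]$. Its off-diagonal blocks are those of $X-Z-\tau/2$, and so have norm
at most $\tau/2$. Hence $y_k\le2\|X_{ij}\|\le\tau+2\|Z_{ij}\|$. The cubic
inequality applied to $Z$ gives
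\begin{equation}
F(\tau):=\Tr(X-\tau)_+^3-\sum_k(y_k-\tau)_+^3\ge0 . \label{F}
\end{equation}
Integration over $\nu$ completes the proof.
\end{proof}

The function $y^q$ has the form (\ref{cone}) when $q\ge3$, that is, when
$p\le3/2$. For $q=3$ the measure is a point mass at zero. For $q>3$, Taylor's
formula gives $d\nu=\frac16q(q-1)(q-2)(q-3)\tau^{q-4}d\tau$.

\section{Sample preparation}

\subsection{Ideal networks}

We call a configuration an {\it ideal network} if
\begin{enumerate}
\item[(i)] it has $a$ covalent bonds, $b-a$ half bonds, and no other bonds;
\item[(ii)] the bonds at each atom are mutually perpendicular;
\item[(iii)] in case $U>0$, each atom has either two covalent bonds and no half
bond, or one covalent bond and two half bonds.
\end{enumerate}
No condition is placed on ring sizes or dihedral angles, apart from the absence
of extra bonds, so disordered networks are included. Put
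\begin{equation}
E_*=-aD-(b-a)\varepsilon=-ND+n_e(D-\varepsilon)-n_h\varepsilon . \label{Estar}
\end{equation}

Under (ii) the vectors $u_k^\pm$ are orthonormal. By (\ref{H}) the nonzero
eigenvalues of $H$ are then the numbers $\pm t_k$. If (i) also holds,
$-S_a-S_b$ is attained only when $X_\uparrow$ projects on the $u_k^+$ of the
covalent bonds and $X_\downarrow$ on those of all bonds. An atom with $c$
covalent and $c'$ half bonds then has $\Tr X_{ii}=c+c'/2$. As $c+c'\le3$, all
atoms are neutral exactly in the situation described in (iii). Thus {\it a
configuration obeying (i) and (ii) has $E\ge E_*$, with equality exactly when
it is ideal.}

\subsection{Cluster geometries}

From now on we assume $r_c\le\sqrt2\,r_1$, so that second neighbors across a
right angle are not bonded. In this subsection lengths are in units of $r_1$,
and $h=r_h/r_1\in(1,\sqrt2)$. In each cluster below all unbonded distances are
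at least $\sqrt2$, as can be read from the coordinates.

{\it Bridge.} Two atoms $P_\pm=(\pm d/2,0,0)$ with $\sqrt2\le d<2$ can be joined
by four unit bonds through $Q_\pm=(\pm1/\sqrt2,s,0)$ and $M=(0,s+v,w)$, where
\[
\xi=\frac{d-\sqrt2}2,\quad s=\sqrt{1-\xi^2},\quad
v=-\frac{\xi}{\sqrt2\,s},\quad w=\sqrt{\tfrac12-v^2}.
\]
The angles at $Q_\pm$ and $M$ are right angles, and the bonds $P_\pm Q_\pm$ are
perpendicular to the $z$ axis. One has $s>0.95$, $|v|<0.22$ and $w>0.67$.

{\it Octagon.} Take a bridge with $d=\sqrt{1+h^2}$ and add the two atoms
$(\pm d/2,0,-1)$. Add an eighth atom in the half-plane $z=-1$, $y<0$, at
distances $1$ and $h$ from these two. This is a right-angled Se$_8$ ring with
one half bond. The construction works continuously down to $h=1$.

{\it Linked squares.} Place one unit square in the quadrant $x,y\le0$ of the
plane $z=0$, and another in the quadrant $x,y\ge0$ of the plane $z=h$, each with
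a corner on the $z$ axis. This cluster has eight atoms, eight covalent bonds and
one half bond.

{\it Neutral cluster.} Take a square of half bonds with corners $(\pm d/2,0,0)$
and $(0,\pm d/2,0)$, where $d=\sqrt2\,h$. From $(d/2,0,0)$ make unit steps along
$+z,+x,+y,+z,-x,+z$, and make the mirror-image steps from $(-d/2,0,0)$. Join the
end points $(\pm d/2,1,3)$ by a translated bridge. Join the other two corners by
the image of this chain under $(x,y,z)\mapsto(-y,x,-z)$. The cluster has 34
atoms, 32 covalent bonds and four half bonds, and it obeys (iii).

\begin{proposition}\label{p:exist}
Let $N$ be even. For $U=0$, ideal networks exist whenever
$N\ge8(n_e+n_h)+4$. For $U>0$, they exist whenever $n_e=n_h=m$ is even and
$N\ge17m+4$.
\end{proposition}

\begin{proof}
In the first case take $n_e$ octagons and $n_h$ pairs of linked squares. In the
second take $m/2$ neutral clusters. The number of remaining atoms is even and at
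least four. Arrange them in unit squares and right-angled hexagons (a unit cube
without two opposite corners). Place all clusters far apart.
\end{proof}

These clusters contain no odd rings. Their only purpose is to show that the
bounds below are attained, also at a finite density of carriers.

\section{Results}

\subsection{Photo excitation of rings and chains}

Structures without odd rings can be handled by standard trace inequalities.

\begin{theorem}\label{th:even}
Let $1<p<2$ and $U\ge0$. If the bonds form no odd ring, then $E\ge E_*$, with
equality exactly for ideal networks.
\end{theorem}

\begin{proof}
The bond graph is bipartite, so the spectrum of $H$ is symmetric about zero.
For a concave function, deleting the off-diagonal blocks of a symmetric matrix
cannot decrease the trace of that function \cite{Bhatia}. Therefore
\[
\sum_l(\lambda_l)_+^p=\tfrac12\Tr(H^2)^{p/2}
\le\tfrac12\sum_i\Tr[(H^2)_{ii}]^{p/2}.
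\]
The block $(H^2)_{ii}=\sum_{k\ni i}t_k^2\alpha_k\alpha_k^T$ has the same nonzero
eigenvalues as the Gram matrix $t_kt_{k'}\langle\alpha_k,\alpha_{k'}\rangle$ of
the bonds at $i$. By strict concavity,
$\Tr[(H^2)_{ii}]^{p/2}\le\sum_{k\ni i}t_k^p$, with equality only if this Gram
matrix is diagonal. Let $\omega_l$ equal $2$ for $l\le a$, $1$ for $a<l\le b$,
and $0$ otherwise. Dropping the charging term and using (\ref{G}),
\[
E\ge\sum_l\big[A(\lambda_l)_+^p-\omega_l\lambda_l\big]
\ge-\varepsilon\sum_l\omega_l^q=E_* .
\]
Equality requires diagonal Gram matrices, which is (ii). It also requires the
positive eigenvalues, which are then the $t_k$, to be $t_1$ ($a$ times) and
$t_h$ ($b-a$ times). This is (i). Section~III\,A gives the rest.
\end{proof}

The range $p<2$ is optimal. For $U=0$, a covalent cube, a dimer and three
isolated atoms form a dark ideal network with $N=13$. Replace the dimer and one
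atom by a straight trimer with both hoppings equal to $t_1/\sqrt2$. The spectrum
is unchanged, while the repulsion of this part is multiplied by $2^{1-p/2}$. The
new configuration is not ideal, yet it has $E=E_*$ for $p=2$ and $E<E_*$ for
$p>2$.

Consider now the cluster problem of Ref.~\onlinecite{H04}: an even ring or
periodic chain in which every atom keeps two neighbors, with $U=0$ and
$n_e=n_h=m\le N$. There are $N$ bonds, so by (\ref{H}) at most $N$ eigenvalues
are positive, and $S_{N+m}\le S_N$. Theorem~\ref{th:even} with $a=N-m$ and $b=N$
gives
\begin{equation}
E\ge-(N-m)D-m\varepsilon . \label{ring}
\end{equation}
Equality requires right angles, $m$ bonds of length $r_h$, and all other bonds
at their dark length $r_1$. Such a geometry has $N$ zero eigenvalues, so it does
give equality. Spreading the excitation over more bonds thus always gives a
higher energy than breaking $m$ of them.

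The bound is attained by the octagon for $m=1$. It is attained for every $m$ by
the helix with bonds along $x,y,z,x,y,z,\dots$, with $N$ a multiple of six and
an adjustable period. In both cases the chosen bonds can be stretched
continuously from $r_1$ to $r_h$ at fixed bond angles. Along this path
$E=-(N-m)D+m(At^p-t)$, which decreases strictly. The bonds therefore break
without a barrier, however long the chain is.

\subsection{Photo excitation of glassy Se networks}

A glass contains odd rings, weak contacts and overcoordinated atoms. The next
theorem allows all of them.

\begin{theorem}\label{th:main}
Let $1<p\le3/2$, $U\ge0$ and $0\le a\le b\le3N$. Every configuration of $N$
atoms has $E\ge E_*$, with equality exactly for ideal networks. In particular,
under the conditions of Proposition~\ref{p:exist}, the minimum energy is
(\ref{Estar}), and every minimizing configuration has exactly $N-n_e$ covalent
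bonds, $n_e+n_h$ half bonds, and no other bonds.
\end{theorem}

\begin{proof}
Let $X$ be a minimizer in (\ref{E}) and write $t_k=t_hz_k^{q-1}$, with $z_k>0$.
By (\ref{H}), $\Tr XH\le\sum_kt_ky_k$. Dropping the charging term and using
(\ref{G}), we find
\begin{equation}
\frac{E-E_*}\varepsilon\ge\sum_kG(y_k,z_k)+\delta,\qquad
\delta=2^qa+(b-a)-\sum_ky_k^q . \label{master}
\end{equation}
Since $q\ge3$, Lemmas~\ref{l:cubic} and \ref{l:pauli} give
\begin{equation}
\sum_ky_k^q\le\Tr X^q\le2^qa+(b-a). \label{chain}
\end{equation}
Hence $\delta\ge0$ and $E\ge E_*$.

Suppose that $E=E_*$. Then $y_k=z_k>0$ for every bond, and both inequalities in
(\ref{chain}) are equalities. The first says that $\int F\,d\nu=0$, with $F$
from (\ref{F}). Since $F$ is continuous and nonnegative, and zero belongs to the
support of $\nu$, we get $F(0)=0$, that is, $\Tr X^3=\sum_ky_k^3$.

Compare this with (\ref{id}), remembering that $y_k/2$ is at most the largest
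singular value of its block. It follows that
\begin{enumerate}
\item[(A)] $X_{ij}=\frac12y_k\alpha_k\beta_k^T$ for a bond $k=(i,j)$, and
$X_{ij}=0$ for an unbonded pair;
\item[(B)] $X(\alpha_k-\beta_k)=0$ for every bond;
\item[(C)] $X(X-2B)=0$.
\end{enumerate}
For (B) and (C) we used that $X$ is positive semidefinite.

Statement (C) reads $(B+O)(O-B)=0$. Together with (A), its diagonal block at
atom $i$ gives
\begin{equation}
X_{ii}^2=(O^2)_{ii}=\tfrac14\sum_{k\ni i}y_k^2\,\alpha_k\alpha_k^T . \label{sq}
\end{equation}
The component of (B) on atom $i$ gives $X_{ii}\alpha_k=\frac12y_k\alpha_k$.
Taking the expectation value of (\ref{sq}) in $\alpha_k$, we obtain
\[
y_k^2=y_k^2+\sum_{k'\ni i,\ k'\ne k}y_{k'}^2\langle\alpha_k,\alpha_{k'}\rangle^2 .
\]
The bonds at $i$ are therefore perpendicular, which is (ii).

The positive square root of (\ref{sq}) is now
$X_{ii}=\frac12\sum_{k\ni i}y_k\alpha_k\alpha_k^T$. With (A) this gives
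$X=\sum_ky_ku_k^+u_k^{+T}$, so the $y_k$ are the nonzero eigenvalues of $X$. By
the equality case of Lemma~\ref{l:pauli}, $a$ of them equal $2$ and the other
$b-a$ equal $1$. Since $z_k=y_k$, this is (i). Section~III\,A gives (iii) and
the converse.
\end{proof}

In the dark and for $U>0$, the theorem says that the ground states are exactly
the twofold coordinated right-angled networks with bond length $r_1$. This is
the $8-N$ rule, obtained without a parent lattice. Under illumination the
minimum energy (\ref{Estar}) is linear in $n_e$ and $n_h$. At the minimum,
therefore, electrons and holes contribute independently, as the simulations
assumed.

\subsection{Networks above the energy minimum}

A quenched or vibrating sample is not an exact minimizer. Let ${\cal N}(r)$ be
the number of pairs closer than $r$. Its ideal value ${\cal N}_*(r)$ is $0$ for
$r<r_1$, $a$ for $r_1<r<r_h$, and $b$ for $r_h<r<r_c$.

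\begin{theorem}\label{th:stab}
Let $1<p<3/2$, and let $0<r<r_c$ differ from $r_1$ and $r_h$. There is a
constant $C$, depending only on $p$ and $t(r)/t_h$, such that for all
$N,a,b$, all $U\ge0$ and all configurations
\[
|{\cal N}(r)-{\cal N}_*(r)|\le C\,\frac{E-E_*}{\varepsilon}.
\]
\end{theorem}

\begin{proof}
Define $\zeta$ by $t(r)=t_h\zeta^{q-1}$. Then ${\cal N}(r)$ counts the bonds
with $z_k>\zeta$. Choose $\rho>0$ such that $2\rho$ is smaller than the distance
from $\zeta$ to $\{0,1,2\}$. Let $\chi_+$ be a smooth monotone function which
rises from $0$ to $1$ on $[\zeta-2\rho,\zeta-\rho]$ and is constant on either
side. Let $\chi_-$ do the same on $[\zeta+\rho,\zeta+2\rho]$. Both satisfy
$a\chi(2)+(b-a)\chi(1)={\cal N}_*(r)$.

The function $G$ is continuous, is positive for $y\ne z$, and diverges as
$z\to\infty$ uniformly in $y\in[0,2]$. It therefore has a lower bound $g>0$ on
the set $0\le y\le2$, $z\ge0$, $|y-z|\ge\rho$. Treating the cases $|y-z|<\rho$
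and $|y-z|\ge\rho$ separately, we get
\begin{equation}
\chi_-(y)-G(y,z)/g\le{\bf 1}_{z>\zeta}\le\chi_+(y)+G(y,z)/g . \label{sand}
\end{equation}

Let $\chi$ be either of the two functions. Since $q>3$, the fourth derivative of
$y^q$ has a positive lower bound on the interval where $\chi$ varies. For some
$\theta>0$, depending only on $q$ and $\chi_\pm$, both functions
$y^q\pm\theta\chi(y)$ therefore have the form (\ref{cone}), and in particular
are convex. Lemmas~\ref{l:cubic} and \ref{l:pauli} give
\[
\sum_k[y_k^q\pm\theta\chi(y_k)]\le2^qa+(b-a)\pm\theta{\cal N}_*(r).
\]
Hence $|\sum_k\chi(y_k)-{\cal N}_*(r)|\le\delta/\theta$. Summing (\ref{sand})
over the bonds and using (\ref{master}) proves the theorem with
$C=\max(1/g,1/\theta)$.
\end{proof}

The theorem applies to every snapshot of a trajectory. It also shows that the
result survives small changes of the model. Suppose that further interactions
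add a term $W$, with $|W|\le\eta N$ on a set of configurations containing an
ideal network. A minimizer of $E+W$ on that set has $E-E_*\le2\eta N$, so its
numbers of bonds per atom differ from the ideal ones by at most
$2C\eta/\varepsilon$.

Finally, the theorem covers odd $m$ with $U>0$, for even $N\ge17m+4$. Take
$(m-1)/2$ neutral clusters, one octagon and one pair of linked squares, and fill
up as before. Four atoms carry charges $\pm1/2$, so the minimum energy is at
most $E_*+U/2$. The bond counts of a minimizer differ from the ideal ones by at
most $CU/2\varepsilon$, independently of $N$ and $m$.

\subsection{Volume changes}

We measure the occupied (van der Waals) volume $V$, defined as the volume of the
union of balls of diameter $r_c$ around the atoms. Two balls overlap exactly
when the atoms are bonded, and their overlap has volume
\[
\ell(r)=\frac{\pi}{12}(r_c-r)^2(2r_c+r).
\]
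An ideal network has no triangle of bonds, because a triangle cannot have three
right angles. No three balls overlap, and so
$V=N\pi r_c^3/6-a\ell(r_1)-(b-a)\ell(r_h)$. Under the conditions of
Theorem~\ref{th:main} and Proposition~\ref{p:exist}, {\it any} relaxed excited
configuration and {\it any} dark ground state therefore differ in volume by
\begin{equation}
\Delta V=n_e\,[\ell(r_1)-\ell(r_h)]-n_h\,\ell(r_h). \label{dV}
\end{equation}
Each electron expands the structure and each hole contracts it, by amounts that
do not depend on the topology or on the other carriers.

The same law holds for a mechanical length. Confine $N$ atoms to a line,
representing one row of a simple cubic parent structure \cite{Gaspard}. Take
$U=0$, $a=N/3-n_e$ and $b=N/3+n_h\le N/2$. By (ii), an ideal row consists of
disjoint dimers, and the shortest one has length
\[
L_0=ar_1+(b-a)r_h+(N-1-b)r_c .
\]
Apply a compressive load $P>0$. A minimizer of $E+PL$ satisfies
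$E+PL\le E_*+PL_0$, and hence $L\le L_0$ and $E-E_*\le PL_0$. The energy is
continuous and diverges when atoms collide. Every limit of such minimizers as
$P\to0$ is therefore ideal, and $L\to L_0$. The photo-induced change of length
at vanishing load is
\begin{equation}
\Delta L=n_e\,(r_h-r_1)-n_h\,(r_c-r_h). \label{dL}
\end{equation}

For $n_e=n_h>0$, the row expands if and only if
\begin{equation}
r_h>\tfrac12(r_1+r_c). \label{crit}
\end{equation}
This condition also implies $\Delta V>0$, since $\ell$ is convex and decreasing
with $\ell(r_c)=0$. It holds whenever $p<3/2$ and $\sqrt t$ is concave on
$[r_1,r_c]$, because then $t(\frac12(r_1+r_c))\ge t_1/4>t_h$.

As an illustration take $r_1=2.35$~\AA, $r_c=3.30$~\AA, Harrison's value
$t_1=2.22\,\hbar^2/(m_er_1^2)=3.06$~eV \cite{Harrison}, and the Se--Se bond
energy $D=1.9$~eV \cite{Pauling}. Then $q=2t_1/D=3.22$ and $p=1.45$, within the
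range of all three theorems. Let $t\propto(r_c-r)^\gamma$ near and above $r_1$.
The force constant of the covalent bond is $pD\gamma^2/(r_c-r_1)^2$. The value
9.1~eV/\AA$^2$, corresponding to a stretching frequency of 250~cm$^{-1}$, gives
$\gamma=1.73$ and $r_h=2.91$~\AA. This lies in the range 2.8--3.4~\AA\ assigned
to interchain bonds in Ref.~\onlinecite{Lukacs}. Equation~(\ref{dV}) gives
$+1.7$~\AA$^3$ per electron and $-0.4$~\AA$^3$ per hole, and (\ref{dL}) gives
$+0.56$~\AA\ and $-0.39$~\AA. The net effect is expansion.

\subsection{Coordination defects and level crossing}

Let $C_j$ be the number of atoms with $j$ covalent bonds. Counting bond ends in
an ideal network gives
\[
2C_0+C_1-C_3=2n_e .
\]
This agrees in sign with the gain of one-fold and the loss of threefold atoms
reported in Ref.~\onlinecite{H04}. For $U>0$ and $n_e=n_h=m$, condition (iii)
gives more: $C_1=2m$, $C_0=C_3=0$, and the half bonds form closed rings through
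the one-fold atoms. If half bonds are counted as well, the mean coordination
{\it rises} to $2+2n_h/N$. A rise was observed by x-ray absorption
\cite{Kolobov}.

Now take any ideal network with $n_e=n_h=m\ge1$. Its positive eigenvalues are
$t_1$ ($N-m$ times) and $t_h$ ($2m$ times), so
\[
\lambda_{N-m+1}=\dots=\lambda_N=\lambda_{N+1}=\dots=\lambda_{N+m}=t_h .
\]
The LUMO $\lambda_N$ and the HOMO $\lambda_{N+1}$ coincide, inside the dark gap
$(0,t_1)$. Moreover $2S_N=S_{N-m}+S_{N+m}$, so for $U=0$ the dark and excited
energies are equal at this geometry. They are also equal for $U>0$, because the
choice $X_\uparrow=X_\downarrow=X/2$ is admissible in the dark and keeps all
atoms neutral. In this model the level crossing met in Ref.~\onlinecite{H04} is
thus unavoidable: every such relaxed excited state lies on it.

For $U=0$, recombination at this point can empty the antibonding orbitals of any
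$m$ of the $2m$ half bonds, all choices having the same energy. By (\ref{G}),
those bonds then prefer the length $r_1$ and the others prefer to open. The
bonds that recover need not be those that were broken, so the topology can
change permanently.

\section{Summary}

We have determined all minimizers of a three-dimensional tight-binding model of
photo-excited selenium, for arbitrarily large systems and finite carrier
densities. Each electron converts one covalent bond into a half bond, and each
hole adds one half bond. The volume change is the additive expression
(\ref{dV}), which is a net expansion when (\ref{crit}) holds. The relaxed state
lies on a HOMO--LUMO crossing.

The model omits $s$ orbitals, $\pi$ hopping and long-range forces, and its bond
angle is $90^\circ$ instead of $103^\circ$. Theorem~\ref{th:stab} controls weak
corrections, but we do not claim that it reaches their size in real selenium.
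The repulsion must be soft, and parametrizations with more orbitals often use
$p\ge2$. The range $3/2<p<2$ is settled only in the absence of odd rings. The
results concern energy minima and configurations of nearby energy, not rates.
Finally, $V$ excludes voids, so the thickness of a film, and any expansion that
remains after illumination, also depend on a packing that the model does not
determine.

\end{document}
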